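# Finite type invariants and $C_n$-equivalence of tame and wild links

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Gusarov and Habiro, two knots share all invariants of type $<n$ if and only if they are $C_n$-equivalent. For links this fails already when $n=3$. We show that it becomes true once all $n$ are taken together: two PL links in $S^3$ have the same finite type invariants if and only if they are $C_n$-equivalent for every $n$. This proves a conjecture of Melikhov, which makes precise a problem of Habegger and Meilhan. We also prove his conjecture that, modulo local knots, colored finite type invariants separate no more links than the ordinary ones. Invariants with values in the fields $\mathbb Z/p$ suffice.

Modulo local knots, the theorem extends to topological links. The extension uses the chain of null-homotopic inclusions that surrounds a small crossing change in the theory of $n$-quasi-isotopy. Each inclusion moves the crossing change one step down the clasper filtration. As a byproduct, Vassiliev's conjecture for links is equivalent to the conjunction of his conjecture for knots and its analogue for links modulo knots.

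## 1. Introduction

### 1.1. The definitions

Links lie in $S^3$ and have $m$ numbered, oriented components. They are PL unless we call them topological.

A *$C_n$-tree*, or a tree of *degree* $n$, is a simple tree clasper with $n+1$ leaves [Ha]. Surgery along it is a *$C_n$-move*. Thus a $C_1$-move is a crossing change and a $C_2$-move is a $\Delta$-move. The move is a *self $C_n$-move* if all leaves lie on one component. These moves generate *$C_n$-equivalence* and *self $C_n$-equivalence*. We add the word *reduced* if local knots may also be tied and untied. This amounts to allowing PL isotopy [Ro1].

A link invariant $v$ with values in an abelian group extends to singular links by the rule $v(L_s)=v(L_+)-v(L_-)$. It is of *type $r$* if it vanishes on all singular links with $r+1$ double points. It is of *colored type $r$* [KL] if this is required only when all the double points are self-intersections of components. We call $v$ *reduced* if it ignores local knots.

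Finally, we recall the notion introduced by Melikhov and Repovš [MR]. Let $f\colon mS^1\to S^3$ be a PL map with a single double point $x$. It is an *$n$-quasi-embedding* if there are compact polyhedra $\{x\}=P_0,P_1,\dots,P_n\subset S^3$ and arcs $J_0,\dots,J_n\subset mS^1$ such that:

- $f^{-1}(P_j)\subset J_j$ for $j\le n$;
- for $j<n$, the set $P_j\cup f(J_j)$ lies in $P_{j+1}$ and is null-homotopic there.

An *$n$-quasi-isotopy* is a generic PL homotopy whose singular levels are $n$-quasi-embeddings.

### 1.2. A motivation

Two knots are $C_n$-equivalent exactly when their invariants of type $n-1$ agree [Gu], [Ha]. For string links the same statement is the Gusarov–Habiro conjecture. Massuyeau [Ma] proved its limiting form: string links with the same finite type invariants are $C_n$-equivalent for all $n$ (see also [Me]).

For closed links the statement in a fixed degree is false. The Borromean rings are not $C_3$-equivalent to the unlink, but no invariant of type $2$ tells the two apart [Ha; Proposition 7.4].

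One may still try to describe each $C_n$-class by finite type invariants that are constant on $C_n$-classes. The next example shows what such invariants must look like. Part (a) is close to observations in [MT].

**Proposition 1.1.** *Let $v$ be a type $r$ invariant of $3$-component links that is invariant under $C_3$-moves.*

*(a) If $v$ takes values in a torsion-free group, it does not separate the Borromean rings from the unlink.*

*(b) For every prime $p$ there are two links, independent of $v$ and not $C_3$-equivalent, with the following property. If $v$ separates them and takes values in $\mathbb Z/\ell$ with $\ell$ prime, then $\ell=p$ and $r\ge p$.*

*Proof.* In the pure braid group $P_3$ put $A=A_{12}$, $C=A_{13}$ and $B=A^{-1}C^{-1}AC$. Let $L(a,b)$ be the closure of $A^aB^b$. Then $L(0,0)$ is the unlink and $L(0,1)$ is the Borromean rings.

Modulo $\gamma_3P_3$ we have $C^{-1}A^aB^bC\equiv A^aB^{a+b}$. Braids congruent modulo $\gamma_3P_3$ are $C_3$-equivalent [Ha; Theorem 5.4]. Hence $\varphi(a,b)=v(L(a,b))$ has period $a$ in the variable $b$.

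As a function of the braid, $v$ kills the $(r+1)$st power of the augmentation ideal of $\mathbb Z[P_3]$ (cf. [St]). So $\varphi$ is polynomial of degree $\le r$, in the sense that its differences of order $r+1$ vanish. Then $u(a)=\varphi(a,1)-\varphi(a,0)$ is polynomial of degree $\le r-1$.

(a) A periodic polynomial with values in a torsion-free group is constant. So $u(a)=0$ for all $a\ne0$, and therefore $u(0)=0$.

(b) The links $L(p,0)$ and $L(p,1)$ differ in $\bar\mu(123)\in\mathbb Z/p$, which is invariant under $C_3$-moves [Ha; Theorem 7.2]. A polynomial with values in $\mathbb Z/\ell$ has a power of $\ell$ as a period. Hence $u(a)=0$ whenever $\ell\nmid a$. If $u(p)\ne0$, then $\ell=p$, and $u$ is a nonzero polynomial vanishing at $1,\dots,p-1$. Its degree is thus at least $p-1$. ∎

### 1.3. The main problem

**Problem 1.2.** *Suppose that two links are not separated by finite type invariants.*

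*(a) Are they $C_n$-equivalent for all $n$?*

*(b) Do their colored finite type invariants agree?*

*(a′), (b′) The same questions with all invariants and equivalences reduced.*

These questions arose in Melikhov's work [Me; §1.3] on Rolfsen's problem [Ro2], which asks whether topologically isotopic PL links are PL isotopic.

A positive answer to (a) implies Conjecture (HM) of [Me], a precise form of [HM; Problem 5.4]. The conjecture says that if two links have the same finite type invariants, then for each $n$ they are joined by a chain of links in which consecutive terms are closures of string links with the same type $n$ invariants. A positive answer to (b′) is another of the conjectures in [Me].

The same paper considers the first three of the following statements.

- **(K)** Finite type invariants separate knots.
- **(L)** Finite type invariants separate links.
- **(L/K)** Reduced finite type invariants separate PL isotopy classes of links.
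- **(C)** Links that are $C_n$-equivalent for all $n$ are ambient isotopic.

It asks whether (L) is equivalent to the conjunction of (K) and (L/K), and proves this for rational invariants and for string links. Statement (C) is recorded as open in [BDMV].

### 1.4. Main results

All parts of Problem 1.2 have positive answers. Parts (a) and (b) are contained in

**Theorem 1.3.** *For PL links $L,L'$ the following are equivalent:*

1. *all their finite type invariants agree;*
2. *their finite type invariants with values in $\mathbb Z/p$ agree for every prime $p$;*
3. *all their colored finite type invariants agree;*
4. *they are $C_n$-equivalent for all $n$;*
5. *they are self $C_n$-equivalent for all $n$.*

The main implication, (2)⇒(4), comes from a statement about each $n$ separately.

**Corollary 2.5.** *Consider $C_n$-equivalence or self $C_n$-equivalence, reduced or not. Any two classes of this relation are separated by a finite type invariant that is constant on its classes and takes values in $\mathbb Z/p$ for some prime $p$.*

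By Proposition 1.1, neither the prime nor the type can be bounded in terms of $m$ and $n$.

To reach wild links we use the fact that a small crossing change is an $n$-quasi-isotopy [MR], together with

**Theorem 3.2.** *Any two $n$-quasi-isotopic links are reduced self $C_{n+1}$-equivalent.*

It follows that all sufficiently close PL approximations of a topological link $\mathcal L$ lie in one reduced self $C_n$-class (Corollary 3.3). So $\mathcal L$ has a well-defined reduced self $C_n$-class and a well-defined reduced $C_n$-class. Reduced invariants of finite or colored finite type then extend to $\mathcal L$ by continuity, as first shown in [Me].

**Theorem 1.4.** *For topological links $\mathcal L,\mathcal L'$, conditions (1)–(5) are equivalent when all invariants and equivalences are taken to be reduced. They hold if $\mathcal L$ and $\mathcal L'$ are isotopic.*

For PL links $L,L'$, let $L\#[L']$ be obtained from $L$ by tying into each component a local copy of the corresponding component of $L'$.

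**Corollary 1.5.** *If PL links $L$ and $L'$ are topologically isotopic, then $L\#[L']$ and $L'\#[L]$ are $C_n$-equivalent for all $n$.*

**Corollary 1.6.** *(a) Conjecture (HM) holds.*

*(b) The last implication can be reversed in each of the two chains of four implications in* [Me; §1.3]. *That is, reduced colored invariants separate no more links than reduced ordinary ones, whether they are invariants of links or of string links.*

*(c) Each of (L) and (C) is equivalent to the conjunction of (K) and (L/K).*

### 1.5. Discussion and remarks

*Remarks.* **(i)** An idea in §3 comes from [MR]. It is to let each null-homotopic inclusion around a small crossing change buy one step of a filtration. In [MR; Lemma 3.1] the filtration is the series of iterated normal closures of a meridian. In §3 it is the clasper filtration.

Nilpotent groups appear in both papers. In [MR], nilpotence limits what invariants can detect. In §2 it supplies invariants, because a finite nilpotent group is a product of $p$-groups.

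**(ii)** Lemma 2.1 is a plat version of the Markov-type theorem of Habegger and Lin [HL], which was extended to $C_n$-equivalence in [HM]. Lemma 2.2, and the use of augmentation ideals modulo $p$, follow Habiro [Ha; §6] and Massuyeau [Ma]. The new step in §2 is to separate whole double cosets in a single $p$-group. This is what produces invariants of closed links.

Theorem 3.2 is a geometric strengthening of the result of [Me] that reduced invariants of colored type $n$ are invariant under $n$-quasi-isotopy.

**(iii)** Self $C_2$-equivalence of two-component links is classified by two explicit invariants [NO]. Corollary 2.5 gives a complete set of invariants for any number of components, but it does not list them.

**(iv)** We do not decide (K), (L), (L/K) or Rolfsen's problem. We also do not know whether, for all $m$ and $n$, there is an $N$ such that $C_N$-equivalence of $m$-component links implies $n$-quasi-isotopy. That would be a geometric counterpart of Baer's theorem as it is used in [MR].

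## 2. Separation by finite $p$-groups

### 2.1. Preliminaries

We use the following facts about tangles in compact oriented $3$-manifolds. Recall that $C_{n+1}$-equivalence implies $C_n$-equivalence.

**(F1)** [Ha; Theorem 5.4], [Gu]. The $C_N$-classes of string links in $D^2\times I$ with a given number of strands form a finitely generated nilpotent group. For one strand the group is abelian.

**(F2)** [Ha; Propositions 4.4, 4.6]. Let $T,T'$ be disjoint trees. Slide a leaf of $T$ past an adjacent leaf of $T'$, or pass an edge of $T$ through an edge of $T'$. The effect on the surgered tangle is cancelled by surgery on one further tree, of degree $\ge\deg T+\deg T'$. This tree lies in a small neighborhood of $T\cup T'$ and of the site of the move. It can be isotoped off the thin balls where the surgeries on $T$ and $T'$ take place, so we regard it as a tree for the original tangle, disjoint from both.

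**(F3)** [Ha; Theorem 4.3]. Change a $C_n$-tree in a manifold $U$ by a homotopy of its edges, keeping the leaves fixed. The edges may cross the tangle and each other. Then the surgered tangle changes by $C_{n+1}$-equivalence in $U$.

**(F4)** [Ha; §6], [Me]. Invariants of type $r$ are unchanged by $C_{r+1}$-moves. Invariants of colored type $r$ are unchanged by self $C_{r+1}$-moves.

**(F5)** [FY]. Surgery on a tree with at least $n+1$ leaves on one component of a link preserves its self $C_n$-class. In particular, $C_{mn}$-equivalence of $m$-component links implies self $C_n$-equivalence.

Color the strands of tangles by $1,\dots,m$. A *local move* replaces a tangle of arcs in a ball by another one, homotopic to it rel endpoints.

Until the end of §2.4 we fix a set of local moves. We assume that the equivalence relation it generates on $m$-component links is implied by $C_N$-equivalence for some $N\ge2$. We write $\approx$ for the relation on colored tangles generated by these moves together with $C_N$-moves. On links, $\approx$ is the given relation.

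### 2.2. Links as double cosets

Write $S^3=B_-\cup(S^2\times I)\cup B_+$ and mark $2m$ points in a disk $D^2\subset S^2$. Let $c_\pm\subset B_\pm$ be the trivial tangle whose $i$th arc joins the points $2i-1$ and $2i$.

Let $\mathcal S$ be the monoid of $2m$-strand string links in $D^2\times I$. The strands $2i-1$ and $2i$ have color $i$ and opposite orientations. Every $\sigma\in\mathcal S$ has a plat closure $\hat\sigma=c_-\sigma c_+$.

By (F1), $G=\mathcal S/\!\approx$ is a finitely generated nilpotent group. It acts on $\approx$-classes of tangles by adding a collar. Hence
$$H_-=\{g\in G: c_-g\approx c_-\},\qquad H_+=\{g\in G: gc_+\approx c_+\}$$
are subgroups. We use the same letter for a string link and its class in $G$.

**Lemma 2.1.** *Every $m$-component link is of the form $\hat\sigma$. Moreover, $\hat\sigma\approx\hat\sigma'$ if and only if $\sigma'\in H_-\sigma H_+$.*

*Proof.* A *lower base* of a link $L$ is an orientation-preserving embedding of $B_-$ in $S^3$ under which the preimage of $L$ is $c_-$, with the correct colors and orientations. *Upper bases* are defined in the same way using $B_+$.

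A base is a regular neighborhood of a star that meets each component of $L$ in one point. It can be shrunk towards this star by an isotopy of the pair $(S^3,L)$. Disjoint lower and upper bases exist, and can be chosen outside any given ball that meets $L$ in arcs.

Such a pair of bases presents $L$ as a plat closure. Indeed, identify the region between them with $S^2\times I$, extending the given boundary identifications. Choose an arc from $S^2\times0$ to $S^2\times1$ that misses $L$, and make it vertical outside $D^2\times I$.

Suppose that two presentations $\hat\sigma,\hat\sigma'$ of $L$ share the lower base. Then $\sigma c_+$ and $\sigma'c_+$ both describe the tangle complementary to that base. They are isotopic rel boundary, so $\sigma'\in\sigma H_+$. Similarly, presentations sharing the upper base satisfy $\sigma'\in H_-\sigma$.

Given two arbitrary presentations, shrink the bases until the lower base of the first misses the upper base of the second. These two bases give a third presentation, which shares a base with each of the given ones. Thus the double coset $H_-\sigma H_+$ depends only on $L$.

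If $L$ is changed by a local move, choose the bases and the vertical arc outside the ball of the move. Then $\sigma$ changes by the same move, so its class in $G$ is unchanged. This proves the "only if" part. The "if" part follows from the definition of $H_\pm$. ∎

### 2.3. Resolutions of a singular string link

Fix $r\ge1$. A *labeled forest* is a finite set $F$ of disjoint trees for the trivial string link, where each tree $T$ carries a label $A(T)\subset\{1,\dots,r\}$ with $|A(T)|\le\deg T$.

For $E\subset\{1,\dots,r\}$, let $\sigma_E(F)$ be the result of surgery on the trees with $A(T)\subset E$. We write $[A\subset E]$ for $1$ if $A\subset E$, and for $0$ otherwise.

**Lemma 2.2.** *For every labeled forest $F$ there are $t_1,\dots,t_s\in\mathcal S$ and sets $A_1,\dots,A_s\subset\{1,\dots,r\}$, each with fewer than $N$ elements, such that for all $E$ the string link $\sigma_E(F)$ is $C_N$-equivalent to*
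$$t_1^{[A_1\subset E]}\cdots t_s^{[A_s\subset E]}.$$

*Proof.* Three operations on $F$ preserve the $C_N$-classes of all the $\sigma_E(F)$ at once:

- an ambient isotopy that preserves the trivial string link;
- deletion of a tree of degree $\ge N$;
- a move as in (F2) on two trees $T,T'$, with the new tree labeled $A(T)\cup A(T')$.

For the last operation, if both $T$ and $T'$ are present in $\sigma_E(F)$, then so is the new tree, and (F2) applies. Otherwise the new tree is absent, and the move is an isotopy of the trees that are present. The inequality $|A|\le\deg$ is preserved. We delete trees of degree $\ge N$ as soon as they appear.

We show by induction on $k$ that the trees of degree $\le k$ can be placed in pairwise disjoint horizontal layers of $D^2\times I$. Trees of higher degree are allowed to lie anywhere.

Suppose this is done for $k-1$, and treat the trees $T$ of degree $k$ one at a time. Choose a thin unused layer and compress $T$ vertically into it. We keep the other trees of degree $\le k$ fixed and carry the trees of higher degree along by an ambient isotopy. In general position, this motion is interrupted finitely many times by a tree $T'$ of degree $\le k$, at an edge crossing or at a meeting of two leaves.

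At an edge crossing we apply (F2). At a meeting of leaves, some leaves of trees of degree $>k$ may be trapped between the two. We first slide these back past the leaf of $T$, using (F2). Each such slide removes one trapped leaf and adds only leaves of trees of strictly larger degree. Degrees are less than $N$, so this process stops. We then slide the leaf of $T$ past that of $T'$.

Every tree created in this way has degree $>k$, so the induction step is complete.

For $k=N-1$ each tree lies in its own layer. Take for $t_j$ the string link obtained by surgery in the $j$th layer, and for $A_j$ the label of its tree. ∎

**Proposition 2.3.** *Let $q\colon G\to Q$ be a homomorphism to a finite $p$-group. Then $\sigma\mapsto q(\sigma)\in(\mathbb Z/p)[Q]$ is a finite type invariant of string links.*

*Proof.* The augmentation ideal $\mathfrak a$ of $(\mathbb Z/p)[Q]$ is nilpotent, say $\mathfrak a^c=0$. Take a singular string link with $r\ge c(N-1)$ double points.

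Draw a diagram in which the double points appear among the crossings. Suitable choices at all the crossings give a descending diagram, which represents the trivial string link. Every resolution is obtained from this diagram by crossing changes, that is, by surgery on disjoint $C_1$-trees.

Give the label $\varnothing$ to the trees at the ordinary crossings that were changed. Give the label $\{i\}$ to the tree at the $i$th double point. This is a labeled forest $F$, and the value of $q$ on the singular string link is $\pm\sum_E(-1)^{|E|}q(\sigma_E(F))$.

By Lemma 2.2 this value equals
$$\pm\sum_E(-1)^{|E|}\prod_{j=1}^s\Bigl(1+[A_j\subset E]\,\bigl(q(t_j)-1\bigr)\Bigr)
=\pm\sum_J\ \prod_{j\in J}\bigl(q(t_j)-1\bigr).$$
Here $J$ runs over the subsets of $\{1,\dots,s\}$ with $\bigcup_{j\in J}A_j=\{1,\dots,r\}$, and products are taken in increasing order of $j$.

Since $|A_j|\le N-1$, each such $J$ has at least $c$ elements. So the sum lies in $\mathfrak a^c=0$. ∎

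### 2.4. The separation theorem

**Theorem 2.4.** *Let $\approx$ be an equivalence relation on $m$-component links that is generated by local moves and is implied by $C_N$-equivalence for some $N$. If $L\not\approx L'$, then for some prime $p$ there is a finite type invariant with values in $\mathbb Z/p$ that is constant on $\approx$-classes and separates $L$ from $L'$.*

*Proof.* Write $L=\hat\sigma$ and $L'=\hat\sigma'$. By Lemma 2.1,
$$\sigma'\notin H_-\sigma H_+=H_-\,(\sigma H_+\sigma^{-1})\,\sigma .$$

The group $G$ is polycyclic. By the Lennox–Wilson theorem [LW], the product of any two subgroups of a polycyclic group is closed in the profinite topology. So $G$ has a finite quotient $\bar G$ in which $\bar\sigma'\notin\bar H_-\bar\sigma\bar H_+$.

Since $\bar G$ is nilpotent, it is the direct product of its Sylow subgroups, and each of its subgroups is the product of its projections to them. Hence $\bar H_-\bar\sigma\bar H_+$ is the product of its projections as well. Therefore one of the projections $q\colon G\to Q$ onto a Sylow $p$-subgroup satisfies
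$$q(\sigma')\notin X,\qquad\text{where } X=q(H_-)\,q(\sigma)\,q(H_+).$$

Let $\chi\colon Q\to\mathbb Z/p$ be the characteristic function of $X$, and put $v(\hat\tau)=\chi(q(\tau))$. By Lemma 2.1, $v$ is a well-defined function on $\approx$-classes of links. We have $v(L)=1$ and $v(L')=0$.

Finally, choosing the bases away from the double points presents any singular link as the plat closure of a singular string link. The function $\chi$ extends linearly to $(\mathbb Z/p)[Q]$, so $v$ is of finite type by Proposition 2.3. ∎

**Corollary 2.5.** *The conclusion of Theorem 2.4 holds for $C_n$-equivalence and for self $C_n$-equivalence, reduced or not.*

*Proof.* Surgery on a tree and the tying of a local knot are local moves. By (F5), all four relations are implied by $C_{mn}$-equivalence. ∎

## 3. Small crossing changes

### 3.1. One step down the filtration

**Lemma 3.1.** *Let $U\subset U'$ be compact connected oriented $3$-manifolds such that $\pi_1(U)\to\pi_1(U')$ is trivial. Let $k$ be a proper arc in $U'$ that meets $U$ in a single arc, and let $T\subset U$ be a $C_j$-tree for $k$. Then the result of surgery on $T$ is $C_{j+1}$-equivalent in $U'$ to $k$ with a local knot tied in.*

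*Proof.* Choose a small ball $\Delta\subset U$ meeting $k$ in an unknotted arc $a$. By an isotopy in $U$, slide all the leaves of $T$ along $k\cap U$ into $\Delta$, preserving their order.

The union of $a$ with the underlying graph of $T$ is a connected graph in $U$, so its loops are null-homotopic in $U'$. Hence the edges of $T$ can be homotoped in $U'$ into $\Delta$, keeping the leaves fixed. By general position we obtain a tree $T'\subset\Delta$.

By (F3), the surgeries on $T$ and $T'$ give $C_{j+1}$-equivalent arcs in $U'$. Surgery on $T'$ changes only the arc $a\subset\Delta$, so it ties a local knot. ∎

**Theorem 3.2.** *Any two $n$-quasi-isotopic links are reduced self $C_{n+1}$-equivalent.*

*Proof.* Between its singular levels, an $n$-quasi-isotopy is a PL isotopy. So it suffices to compare the two resolutions $L_+,L_-$ of one $n$-quasi-embedding $f$.

Let $X_j$ be the component of $P_j\cup f(J_j)$ that contains $f(J_j)$. Both preimages of the double point lie in $J_j$, so $f^{-1}(X_j)=J_j$. For $j<n$, the polyhedron $X_j$ lies in $X_{j+1}$ and is null-homotopic there.

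Choose regular neighborhoods $U_j$ of $X_j$ such that $U_j\subset\operatorname{int}U_{j+1}$ and each $f^{-1}(U_j)$ is an arc. Then $\pi_1(U_j)\to\pi_1(U_{j+1})$ is trivial. We may assume that $L_+$ and $L_-$ agree outside $U_0$. Each of them meets $U_j$ in a single proper arc.

We claim that for $0\le j\le n$ these two arcs are related in $U_j$ by $C_{j+1}$-moves and local knots.

For $j=0$ they differ by one crossing change. Suppose that the claim holds for some $j<n$. Every intermediate link agrees with $L_\pm$ outside $U_j$, so it meets each of $U_j$ and $U_{j+1}$ in a single arc. By Lemma 3.1, each of the $C_{j+1}$-moves in $U_j$ can be replaced by a local knot and $C_{j+2}$-moves in $U_{j+1}$. This proves the claim.

Since $U_n$ meets only one component, the $C_{n+1}$-moves obtained for $j=n$ are self moves. ∎

### 3.2. Topological links

We use [MR; Theorem 1.3], which is proved in detail in [Me]. It states that for every isotopy $h_t$ of topological links and every $n$ there is an $\varepsilon>0$ such that each generic PL homotopy $\varepsilon$-close to $h_t$ is an $n$-quasi-isotopy.

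**Corollary 3.3.** *Let $\mathcal L$ be a topological link. For each $n$, all PL links sufficiently close to $\mathcal L$ lie in one reduced self $C_n$-class. This class depends only on the isotopy class of $\mathcal L$.*

*Proof.* Two close PL approximations of $\mathcal L$ are joined by a generic PL homotopy close to the constant isotopy. Close approximations of the two ends of an isotopy are joined by a generic PL homotopy close to that isotopy. In both cases apply the quoted result and Theorem 3.2. ∎

By (F4), a reduced invariant of colored type $r$ is therefore constant on the PL links close to $\mathcal L$. This constant is its value on $\mathcal L$.

## 4. Proofs of the remaining results

*Proof of Theorem 1.3.* An invariant of type $r$ is of colored type $r$, so (3)⇒(1). The implication (1)⇒(2) is trivial. Corollary 2.5 gives (2)⇒(4), (F5) gives (4)⇒(5), and (F4) gives (5)⇒(3). ∎

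*Proof of Theorem 1.4.* The implications (3)⇒(1)⇒(2) are as before. For (4)⇒(5)⇒(3), apply (F5) and (F4) to sufficiently close PL approximations.

For (2)⇒(4), suppose that the reduced $C_n$-classes of $\mathcal L$ and $\mathcal L'$ differ. Corollary 2.5 provides a reduced finite type invariant with values in some $\mathbb Z/p$ that is constant on each of these two classes and separates them. Each class contains all close approximations of the corresponding link. So the invariant separates $\mathcal L$ from $\mathcal L'$.

The last assertion of the theorem follows from Corollary 3.3. ∎

**Lemma 4.1.** *If $L$ and $L'$ are reduced $C_n$-equivalent, then $L\#[L']$ and $L'\#[L]$ are $C_n$-equivalent.*

*Proof.* Let $K=(K_i)$ and $K'=(K_i')$ be the tuples of components of $L$ and $L'$. Tying local knots commutes with $C_n$-moves. So there are tuples of knots $J,J'$ such that $L\#J$ and $L'\#J'$ are $C_n$-equivalent.

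Passing to components gives $K_i+J_i=K_i'+J_i'$ in the abelian group of $C_n$-classes of knots. Now tie into the $i$th component of both links a knot of class $K_i'-J_i$. The first link becomes $C_n$-equivalent to $L\#K'$, and the second to $L'\#K$. ∎

*Proof of Corollary 1.5.* Combine Theorem 1.4 and Lemma 4.1. ∎

*Proof of Corollary 1.6.* Any single $C_{n+1}$-move, self $C_{n+1}$-move or insertion of a local knot takes place in a ball. A link can be presented as the closure of an $m$-strand string link whose cylinder contains this ball. So the move is induced by a move of the same kind on that string link.

(a) Links with the same finite type invariants are $C_{n+1}$-equivalent by Theorem 1.3. By the preceding paragraph and (F4), a sequence of $C_{n+1}$-moves between them gives the chain required in (HM).

(b) For invariants of links this is the implication (1)⇒(3) of Theorem 1.4.

Suppose now that for each $n$ two links are not separated by reduced type $n$ invariants of string links, in the chain sense of (HM). Composing with the closure map shows that they are not separated by reduced finite type invariants of links. By Theorem 1.4 they are reduced self $C_{n+1}$-equivalent for every $n$. Each move preserves the reduced colored type $n$ invariants of a suitable string link, which gives the required chain.

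(c) Theorem 1.3 shows that (L) and (C) are equivalent. Clearly (L) implies (K).

Assume (C), and let $L,L'$ have the same reduced finite type invariants. By Theorem 1.4 and Lemma 4.1, the links $L\#[L']$ and $L'\#[L]$ are $C_n$-equivalent for all $n$. So they are ambient isotopic, and hence $L$ and $L'$ are PL isotopic. This is (L/K).

Conversely, assume (K) and (L/K), and let $L,L'$ have the same finite type invariants. Their corresponding components are equivalent by (K), and the links are PL isotopic by (L/K). By Rolfsen's theorem [Ro1], PL isotopic links whose corresponding components are equivalent are ambient isotopic. This is (L). ∎
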